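\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\wT}{\widetilde T}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
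\DeclareMathOperator{\Dim}{Dim}

\begin{document}

\title[Generalised Harish-Chandra modules]{Parabolic Induction and Classification for Generalised Harish-Chandra Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fk$ be an algebraic reductive subalgebra of a complex semisimple Lie algebra $\fg$. We prove that a simple $(\fg,\fk)$-module with finite multiplicities occurs in a module cohomologically induced from a proper parabolic subalgebra, unless its Gelfand-Kirillov dimension equals $\dim\fk$. For an arbitrary $\fsl_2$-subalgebra $\fk$, we show that the category of these modules is equivalent to a thick parabolic category $\cO$, modulo objects of dimension at most $3$. This classifies all simple $(\fg,\fsl_2)$-modules with finite multiplicities when $\fg$ is simple of rank at least $4$.
\end{abstract}

\maketitle

\section{Introduction}

There are two classical families of $\fg$-modules with finite multiplicities over a reductive subalgebra $\fk$. Symmetric subalgebras give the representations of real groups, which Vogan classified using cohomological induction \cite{Vo}. Cartan subalgebras give the weight modules classified by Fernando and Mathieu \cite{Fe,Ma}. Penkov, Serganova, and Zuckerman began the study of arbitrary pairs $(\fg,\fk)$ \cite{PSZ1}, and the simple modules with generic minimal $\fk$-type were classified in \cite{PZ1}. Without genericity, the classification problem has remained open even for $\fk\cong\fsl_2$. The best results that we know in that case are an equivalence of categories for modules with sufficiently large minimal $\fk$-type \cite{PZ2,PSZ2}, and the classification of modules with bounded multiplicities in rank $2$ \cite{PS}.

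In this paper, we make no assumption on the $\fk$-types. By a {\em Harish-Chandra module} for $(\fg,\fk)$, we mean a finitely generated $\fg$-module which is a direct sum of finite dimensional simple $\fk$-modules, each with finite multiplicity. We write $\Dim$ for Gelfand-Kirillov dimension. Theorem \ref{thm1} says that a simple Harish-Chandra module $M$ with $\Dim M\neq\dim\fk$ is a subquotient of some $R^i\Gamma L_\fp(W)$. Here $\Gamma$ is the Zuckerman functor, and $L_\fp(W)$ is the simple module parabolically induced from a simple Harish-Chandra module $W$ for a proper Levi subalgebra. Both classical families of cuspidal objects, the torsion-free weight modules and the principal series of split groups, have dimension exactly $\dim\fk$.

The strategy comes from Lau's treatment of current algebras \cite[Section 2]{La}, which builds on \cite{Fe}. The vectors on which a nilradical acts locally nilpotently form a submodule. A simple weight module is therefore either parabolically induced, or else so many elements act injectively that its multiplicities are bounded. When $\fk$ is nonabelian, this submodule is usually zero for every nilradical, and we replace it with its derived functors in Section 2. In Section 3, we assemble them into a complex modelled on Deligne-Lusztig duality \cite{DL}; compare \cite{GY} for pairs with finitely many orbits on the flag variety. The part of $M$ that the derived functors miss is bounded by a single local cohomology module, and this takes the place of the bound on multiplicities.

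In Section 4, we take $\fk\cong\fsl_2$. A finer version of the same estimate, combined with Enright's completion \cite{En,De}, gives an equivalence of categories (Theorem \ref{thm2}). If $\fg$ has no ideal of type $A_1$, $A_2$, $A_3$, $C_2$, $C_3$, or $G_2$, it follows that the simple Harish-Chandra modules are parametrised by highest weights (Theorem \ref{main}). For the remaining algebras, only the modules of dimension at most $3$ are left unclassified.

\section{Locally nilpotent vectors}

Throughout, $\fg$ is a complex semisimple Lie algebra and $\fk$ is the Lie algebra of a connected reductive subgroup of its adjoint group. Let $K$ be the product of the connected centre of this subgroup with the simply connected group of $[\fk,\fk]$. Fix a maximal torus $T\subseteq K$ with Lie algebra $\ft$, normaliser $\wT$, and Weyl group $\cW=\wT/T$. Let $\varepsilon$ be the sign character of $\cW$, and put $\ell=\dim\ft$ and $s=\dim\fk-\ell$.

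For a simple Harish-Chandra module, there is a character $\lambda$ of $\fk$ such that the operators $a-\lambda(a)$, $a\in\fk$, integrate to $K$. We embed $\fk$ in $\cU(\fg)$ by $a\mapsto a-\lambda(a)$, and may then assume that our Harish-Chandra modules are $(\fg,K)$-modules.

We recall some standard facts \cite{KV,Vo}. For $B=T$ or $\wT$, let $\Gamma_BY$ be the largest $(\fg,K)$-submodule of a $(\fg,B)$-module $Y$, and write $\Gamma=\Gamma_T$. For each simple $K$-module $V$,
\begin{equation}\label{ktypes}
\Hom_K(V,R^i\Gamma_BY)=\Ext^i_{\fk,B}(V,Y).
\end{equation}
The module $R^i\Gamma_{\wT}Y$ is the direct summand of $\cW$-invariants in $R^i\Gamma Y$. These functors commute with tensoring by $(\fg,K)$-modules, and $H^s(K/T)=\varepsilon$. Hence every $(\fg,K)$-module $M$ satisfies
\begin{equation}\label{top}
R^s\Gamma M\cong M\cong R^s\Gamma_{\wT}(M\ot\varepsilon),
\end{equation}
naturally in $M$.

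Filter $\cU(\fg)$ by the subspaces $\cU(\fk)(\C+\fg)^i$. Its associated graded algebra is $\cU(\bar\fg)$, where $\bar\fg=\fk\ltimes\fa$ and $\fa=\fg/\fk$ is abelian. Let $E=\fa^*$ and $S=S(\fa)=\C[E]$. The {\em nullcone} $\cN\subseteq E$ is the zero set of the $K$-invariants of positive degree.

A finite dimensional $K$-stable generating subspace defines a filtration on any Harish-Chandra module $M$. Then $F=\gr M$ is a finitely generated graded $K$-equivariant $S$-module of Krull dimension $\Dim M$, and $F\cong M$ as $K$-modules. Since the multiplicities are finite, invariants of positive degree act nilpotently on $F$. Thus $F$ is supported in $\cN$.

\begin{lemma}\label{growth}
Let $F\neq0$ be a finitely generated graded equivariant $S$-module of Krull dimension $d$, supported in $\cN$. The total dimension of the isotypic components of $F$ with highest weight of norm at most $R$ grows like $R^d$.
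\end{lemma}

\begin{proof}
The weights occurring in degree $n$ have norm $O(n)$. It suffices to prove, conversely, that a highest weight $\mu$ occurs only in degrees $O(1+|\mu|)$. The module $F$ has a finite filtration by quotients of modules $\C[X]\ot V$, where $X$ is a component of its support and $V$ is finite dimensional. We may thus take $F=\C[X]$. Its highest weight vectors span a finitely generated domain with no element of weight zero and positive degree. The weights of the generators therefore lie in an open half-space, and the bound follows.
\end{proof}

The next lemma is the usual comparison of filtered and graded Ext groups, as in \cite{Bj}.

\begin{lemma}\label{compare}
Let $P$ be a bounded filtered complex of $(\fg,\wT)$-modules with good filtrations. Then
$$\dim\Ext^i_{\fg,\wT}(P,M)\leq\dim\Ext^i_{\bar\fg,\wT}(\gr P,\gr M).$$
The same inequality holds, weight by weight, for $T$-graded modules over a $T$-stable nilpotent subalgebra of $\fg$.
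\end{lemma}

\begin{proof}
The graded algebra is Noetherian, so there is a bounded above complex $P'$ of finitely generated filtered projectives with a filtered quasi-isomorphism to $P$. In each degree, the filtration on $\Hom(P',M)$ is exhaustive and bounded below. Its associated graded complex is $\Hom(\gr P',\gr M)$, and the resulting spectral sequence converges.
\end{proof}

Let $\xi\in\ft$ be a cocharacter of $T$. Let $\fm$ be its centraliser in $\fg$, let $\fn$ be the sum of its positive eigenspaces, and put $\fp=\fm\oplus\fn$. For a simple $\fm$-module $W$, we write $L_\fp(W)$ for the simple quotient of $\cU(\fg)\ot_{\cU(\fp)}W$. We have $\gr\cU(\fn)=\cU(\bar\fn)$, where $\bar\fn=(\fn\cap\fk)\ltimes\fa_\xi$ and $\fa_\xi$ is the positive part of $\fa$. A subscript $>r$ denotes the sum of the $\xi$-eigenspaces with eigenvalue greater than $r$.

Let $\fu$ be one of $\fn$, $\bar\fn$, $\fn\cap\fk$, or $\fa_\xi$. For a $T$-graded $\fu$-module $Y$, let $\Gamma_\fu Y$ be the space of vectors killed by some $\cU(\fu)_{>r}$. Then
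\begin{equation}\label{colim}
R^q\Gamma_\fu Y=\varinjlim_r\Ext^q_\fu\big(\cU(\fu)/\cU(\fu)_{>r},Y\big).
\end{equation}
The injective objects among locally nilpotent graded $\fu$-modules are the direct sums of shifts of the graded dual of $\cU(\fu)$, and these are injective among all graded $\fu$-modules. Hence $\Gamma_\fu$ preserves injectives, and locally nilpotent modules are $\Gamma_\fu$-acyclic.

If $Y$ is a $(\fg,T)$-module, then $\Gamma_\fn Y$ is a $\fg$-submodule, since $\fn$ acts nilpotently on $\fg$. By the Poincar\'e-Birkhoff-Witt Theorem, injective $(\fg,T)$-modules are injective as graded $\fn$-modules. The spaces $R^q\Gamma_\fn Y$ are thus $(\fg,T)$-modules. The same remarks apply to the subalgebras $\bar\fn$ and $\fa_\xi$ of $\bar\fg$.

\begin{proposition}\label{finite}
Let $M$ be a Harish-Chandra module, and let $F=\gr M$.
\begin{enumerate}
\item[{\rm (i)}] Let $Q$ be a graded quotient of the left module $\cU(\fn)$. In each weight, the direct systems $\Ext_\fn^q(Q/Q_{>r},M)$ and $\Ext_\fn^q(Q_{>r},M)$ are eventually constant. The same holds for $\bar\fn$ and $F$.
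\item[{\rm (ii)}] The module $R^q\Gamma_\fn M$ is a direct sum of finite dimensional simple $(\fk\cap\fm)$-modules with finite multiplicities. Its $\xi$-eigenvalues are bounded above.
\item[{\rm (iii)}] Each simple subquotient of $R^i\Gamma(R^q\Gamma_\fn M)$ is a subquotient of $R^i\Gamma L_\fp(W)$, for some simple Harish-Chandra module $W$ for $(\fm,\fk\cap\fm)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The Koszul cohomology $H^*(\fa_\xi,F)$ is finitely generated over $S/\fa_\xi S$, so its $\xi$-eigenvalues are bounded above. This bound passes to $H^*(\bar\fn,F)$ by the Hochschild-Serre spectral sequence, and then to $H^*(\fn,M)$ by Lemma \ref{compare}. Consecutive terms of either system differ by $Q_r^*\ot H^*(\fn,M)$, where $Q_r$ is the $r$-eigenspace of $\xi$. This vanishes in any given weight when $r$ is large. The argument for $F$ is identical.

\medskip
\noindent
(ii) By Kostant's theorem, a given $(\fk\cap\fm)$-type occurs in $H^*(\fn\cap\fk,V)$ for at most one simple $K$-module $V$. The Hochschild-Serre spectral sequence for $\fn\cap\fk\subseteq\fn$ then shows that $H^q(\fn,M)$ has finite multiplicities. By \eqref{colim}, $R^q\Gamma_\fn M$ is a sum of finite dimensional simple $(\fk\cap\fm)$-modules, with multiplicities at most those of $\bigoplus_r\cU(\fn)_r^*\ot H^q(\fn,M)$. The upper bound on eigenvalues found in (i) now gives both claims.

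\medskip
\noindent
(iii) Put $Y=R^q\Gamma_\fn M$, and choose a $K$-type $V$ of the given subquotient. Call a $(\fk\cap\fm)$-type {\em relevant} if it occurs in $V\ot\Lambda^*(\fk/\fk\cap\fm)$. The relevant types span a finite dimensional subspace of $Y$. A simple $(\fk\cap\fm)$-submodule of relevant type generates a $\fg$-module, and it survives in any simple quotient of that module. By induction on the dimension of the relevant subspace, $Y$ has a finite filtration in which each factor is simple or has no relevant type.

If a factor $Y'$ has no relevant type, then $\Ext^*_{\fk,T}(V,Y')=0$ by the Hochschild-Serre spectral sequence for $\fk\cap\fm\subseteq\fk$. By \eqref{ktypes}, our subquotient must occur in $R^i\Gamma L$ for a simple factor $L$. The top $\xi$-eigenspace $W$ of $L$ is killed by $\fn$. Therefore $W$ is a simple $\fm$-module and $L\cong L_\fp(W)$. Its multiplicities are finite by (ii).
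\end{proof}

\section{Parabolic induction}

Let $\ft_\R$ be the real span of the cocharacters of $T$. The nonzero weights of $\fg$ cut $\ft_\R$ into finitely many relatively open cones $\sigma$, one of which is $\{0\}$. Choose cocharacters $\xi_\sigma\in\sigma$ compatibly with $\cW$. Write $\fn_\sigma$ and $\fa_\sigma$ for the corresponding subalgebras, and $\Gamma_\sigma$ for $\Gamma_{\fn_\sigma}$. If $\tau$ is a face of $\sigma$, then $\fn_\tau\subseteq\fn_\sigma$, so $\Gamma_\sigma\subseteq\Gamma_\tau$.

Let $I$ be an injective resolution of a $(\fg,\wT)$-module $Y$. We denote by $C(I)$ the total complex of
$$\bigoplus_{\dim\sigma=\ell}\Gamma_\sigma I\ot o_\sigma\longrightarrow\cdots\longrightarrow\bigoplus_{\dim\sigma=1}\Gamma_\sigma I\ot o_\sigma\longrightarrow I.$$
Here $o_\sigma$ is the orientation line of $\sigma$, the arrows are the cellular boundary maps, and the last column has degree $0$. This is a complex of $(\fg,\wT)$-modules. For a simple $K$-module $V$, define
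$$D^i(V,Y)=\Ext^i_{\fk,\wT}\big(V,C(I)\ot\varepsilon\big).$$
For $(\bar\fg,\wT)$-modules, we make the same definition using $\bar\fn_\sigma$. These are cohomological functors of $Y$. They commute with direct limits and vanish for $i<-\ell$.

\begin{lemma}\label{semicont}
If $M$ is a Harish-Chandra module and $F=\gr M$, then
$$\dim D^i(V,M)\leq\dim D^i(V,F).$$
\end{lemma}

\begin{proof}
Put $V_p=\Lambda^p(\fk/\ft)\ot V\ot\varepsilon$. The modules $P_p=\cU(\fg)\ot_{\cU(\ft)}V_p$ form the standard complex for which $\Hom_{\fg,\wT}(P_\bullet,Y)$ computes $\Ext_{\fk,\wT}(V,Y\ot\varepsilon)$. Its differential $\partial$ has coefficients in $\cU(\fk)$, so it preserves the filtrations.

Let $P_{p,\sigma}$ be the submodule generated by $\cU(\fn_\sigma)_{>r}\ot V_p$, where $r\geq0$ depends on $p$ and $\dim\sigma$. The algebra $\fn_\sigma$ acts locally nilpotently on $P_p/P_{p,\sigma}$. Choosing the numbers $r$ successively, with $p$ increasing and $\dim\sigma$ decreasing, we can therefore arrange that
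$$\partial P_{p,\sigma}\subseteq P_{p-1,\sigma}\quad\hbox{and}\quad P_{p,\tau}\subseteq P_{p,\sigma}$$
for all faces $\tau$ of $\sigma$, with every $r$ as large as we wish. The modules $(P_p/P_{p,\sigma})\ot o_\sigma$ then form a finite double complex. Let $P$ be its total complex.

By Proposition \ref{finite}(i), the inclusion
$$\Hom_{\fg,T}(P_p/P_{p,\sigma},I)\subseteq\Hom_T(V_p,\Gamma_\sigma I)$$
is a quasi-isomorphism for large $r$, where $I$ resolves $M$. Thus $D^i(V,M)=\Ext^i_{\fg,\wT}(P,M)$. By the Poincar\'e-Birkhoff-Witt Theorem, $\gr P$ is the complex built in the same way from $\bar\fg$. It computes $D^i(V,F)$ for the same reason, and Lemma \ref{compare} applies.
\end{proof}

The zero set of $\fa_\sigma$ in $E$ is the sum $E_\sigma$ of the nonnegative eigenspaces of $\xi_\sigma$. For $x\in E$, define closed subsets
$$Z_\sigma=\{kT\ :\ k^{-1}x\in E_\sigma\}\subseteq K/T,\qquad Z=\bigcup_\sigma Z_\sigma\times\sigma\subseteq K/T\times\ft_\R.$$
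If $\pi$ is the projection to $K/T$, then $R\pi_!\C_Z$ is represented by the cellular complex with terms $\C_{Z_\sigma}\ot o_\sigma$. Verdier duality gives a $\cW$-equivariant identification of cohomology with supports:
\begin{equation}\label{cells}
H^i\Big(\mathrm{Tot}\bigoplus_\sigma R\Gamma_{Z_\sigma}(K/T,\C)\ot o_\sigma[\dim\sigma]\Big)\ot\varepsilon=H_Z^{i+\ell}(K/T\times\ft_\R).
\end{equation}

\begin{lemma}\label{topology}
If $x$ is a nonzero point of $\cN$, then $H^*_Z(K/T\times\ft_\R)^\cW=0$.
\end{lemma}

\begin{proof}
Let $K_c$ be a compact form of $K$ in which $T_c=T\cap K_c$ is a maximal torus. Each $Z_\sigma$ is pulled back from $K/B$, for a Borel subgroup $B\supseteq T$ preserving $E_\sigma$. The map $K/T\to K/B$ is a bundle of affine spaces with section $K_c/T_c$. By \eqref{cells}, we may replace $K/T$ with $K_c/T_c$.

Let $\fs=\sqrt{-1}\,\mathrm{Lie}\,K_c$. The map
$$(K_c/T_c\times\ft_\R)/\cW\longrightarrow\fs,\qquad (k,\xi)\longmapsto\mathrm{Ad}(k)\xi,$$
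is proper. Each fibre is the quotient of a connected compact group by the normaliser of a maximal torus, so it has the rational cohomology of a point. The set $Z/\cW$ is the preimage of the cone $A$ of those $\eta\in\fs$ for which $x$ lies in the sum of the nonnegative eigenspaces of $\eta$. The group in question is thus $H^*(\fs,\fs\setminus A)$. It remains to show that $\fs\setminus A$ is contractible.

Fix a $K_c$-invariant Hermitian norm on $E$, and put $\Phi(\eta)=\log\|\exp(-\eta)x\|$. This function is convex along rays from the origin. It is nonincreasing on the rays in $A$ and tends to infinity on all other rays. For $c>\Phi(0)$, the inclusion $\{\Phi>c\}\subseteq\fs\setminus A$ is therefore a homotopy equivalence.

Now identify $\fs$ with the complete Riemannian manifold $K_c\backslash K$. The norm of the gradient of $\Phi$ at $K_ck$ is the norm of the moment map at the line $\C kx$. By \cite{KN}, the moment map vanishes only at vectors with closed orbit, so it has no zero on the compact set $\mathbb P(\cN)$. The norm of the gradient thus lies between two positive constants. The gradient flow gives a homeomorphism $\fs\cong\Phi^{-1}(c)\times\R$, which carries $\{\Phi>c\}$ onto $\Phi^{-1}(c)\times\R_{>0}$. Hence $\{\Phi>c\}$ is contractible.
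\end{proof}

We write $H^q_0$ for local cohomology at the origin of $E$.

\begin{proposition}\label{classical}
If $F$ is a $(\bar\fg,K)$-module supported in $\cN$, then
$$D^i(V,F)\cong\Hom_K\big(V,H_0^{i+\ell}(F)\big).$$
\end{proposition}

\begin{proof}
We first show that $\Gamma_{\bar\fn_\sigma}$ may be replaced by $\Gamma_{\fa_\sigma}$ in the definition of $D^i(V,Y)$, for any $(\bar\fg,K)$-module $Y$. Let $I$ be an injective resolution of $Y$ as above. The terms of $\Gamma_{\fa_\sigma}I$ are direct limits of the modules $\Hom_{\fa_\sigma}(S(\fa_\sigma)/(\fa_\sigma)^r,I^q)$. By adjunction, these are injective as graded $(\fn_\sigma\cap\fk)$-modules. By \eqref{colim}, the algebra $\fn_\sigma\cap\fk$ acts locally nilpotently on the cohomology of $\Gamma_{\fa_\sigma}I$. Since locally nilpotent modules are acyclic, the inclusion
$$\Gamma_{\bar\fn_\sigma}I=\Gamma_{\fn_\sigma\cap\fk}\Gamma_{\fa_\sigma}I\subseteq\Gamma_{\fa_\sigma}I$$
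is a quasi-isomorphism. After this replacement, we may use any resolution of $Y$ by $(\bar\fg,\wT)$-modules that are acyclic for every $\Gamma_{\fa_\sigma}$.

For an $S$-module $X$, let $\C[K]\ot X$ be the coinduced $(\bar\fg,K)$-module. Here $K$ acts by right translation, and $S$ acts through the map $(k,x)\mapsto k^{-1}x$. Let $x\neq0$ be a point of the scheme $\cN$, with residue field $\kappa$. We claim that
\begin{equation}\label{vanish}
D^*(V,\C[K]\ot\kappa)=0.
\end{equation}
Resolve $\C[K]\ot\kappa$ by the pullback to $K_\kappa$ of the Cousin complex of the smooth affine variety $(K/T)_\kappa$. Its terms are $(\bar\fg,\wT)$-modules, acyclic for each $\Gamma_{\fa_\sigma}$. On these terms, $\Gamma_{\fa_\sigma}$ takes the sections supported in $Z_\sigma$. The complex computing $\Ext_{\fk,T}(V,-)$ is the de Rham complex of $K/T$ with coefficients in the connection associated to $V^*$. This connection is trivial, because $V$ is a $K$-module.

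It follows that $D^i(V,\C[K]\ot\kappa)$ is $V^*$ tensored with the $\cW$-invariants of the left side of \eqref{cells}, computed in algebraic de Rham cohomology over $\kappa$. The group $K$ and its module $E$ are defined over $\mathbb Q$, and $\kappa$ embeds in $\C$ as an abstract field. After this extension of scalars, $x$ is a nonzero complex point of $\cN$. The comparison theorem \cite{Gr} and Lemma \ref{topology} now give \eqref{vanish}.

Next, suppose that $Y$ is a $(\bar\fg,K)$-module supported at the origin. Every $\bar\fn_\sigma$ acts locally nilpotently on $Y$, so $C(I)$ is quasi-isomorphic to $Y\ot\varepsilon[\ell]$. As $K/\wT$ has the cohomology of a point, $D^i(V,Y)$ is $\Hom_K(V,Y)$ for $i=-\ell$ and is zero otherwise.

Finally, resolve $F$ by modules $\C[K]\ot X^q$, where each $X^q$ is an injective $S$-module supported in $\cN$. The sections supported at the origin form a subcomplex computing $H^*_0(F)$. Each $X^q$ is a direct sum of injective hulls of residue fields, and each hull is a union of finite extensions of its residue field. By \eqref{vanish}, $D^*(V,-)$ vanishes on all terms of the quotient complex. The proposition follows from the previous paragraph.
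\end{proof}

We can now prove the parabolic induction theorem.

\begin{theorem}\label{thm1}
Let $M$ be a simple Harish-Chandra module for $(\fg,\fk)$. At least one of the following holds:
\begin{enumerate}
\item[{\rm (i)}] $\Dim M=\dim\fk$;
\item[{\rm (ii)}] $M$ is a subquotient of some $R^i\Gamma L_\fp(W)$, where $\fp=\fm\oplus\fn$ is the proper parabolic subalgebra defined by a nonzero cocharacter of $T$, and $W$ is a simple Harish-Chandra module for $(\fm,\fk\cap\fm)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (ii) fails, and let $I$ be an injective resolution of $M$. The complex $C(I)/I$ is built from the complexes $\Gamma_\sigma I$ with $\sigma\neq\{0\}$. By Proposition \ref{finite}(iii), $M$ is not a subquotient of $R^{s-1}\Gamma_{\wT}\big((C(I)/I)\ot\varepsilon\big)$. The map
$$M\cong R^s\Gamma_{\wT}(I\ot\varepsilon)\longrightarrow R^s\Gamma_{\wT}\big(C(I)\ot\varepsilon\big)$$
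given by \eqref{top} is therefore injective. Put $F=\gr M$. By \eqref{ktypes}, Lemma \ref{semicont}, and Proposition \ref{classical}, every $K$-type $V$ satisfies
$$[M:V]\leq\dim D^s(V,M)\leq[H_0^{\dim\fk}(F):V].$$
In particular, $H_0^{\dim\fk}(F)\neq0$, so $\Dim M\geq\dim\fk$.

By local duality, $H_0^{\dim\fk}(F)$ is the graded dual of $\Ext_S^{\dim E-\dim\fk}(F,S)$. The latter module is finitely generated, supported in $\cN$, and of Krull dimension at most $\dim\fk$. Applying Lemma \ref{growth} to it and to $F$, we obtain $\Dim M\leq\dim\fk$.
\end{proof}

\begin{remark}
The module $W$ is a simple Harish-Chandra module for $[\fm,\fm]$ and the projection of $\fk\cap\fm$ to this algebra, so the theorem applies to it in turn. Every simple Harish-Chandra module is thus reached, in finitely many steps of the form (ii), from a module satisfying (i) for its own pair.
\end{remark}

\section{Classification for $\fsl_2$-subalgebras}

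From now on, $\fk$ is spanned by an arbitrary $\fsl_2$-triple $\{e,h,f\}$ in $\fg$. We take $\xi=h$, which fixes $\fp=\fm\oplus\fn$. Let $\cH$ be the category of Harish-Chandra modules. Let $\cO$ be the category of finitely generated $(\fg,T)$-modules whose $h$-eigenspaces $L_j$ are finite dimensional and vanish for large $j$. Its objects have finite length. The simple objects are the modules $L_\fp(W)$, where $W$ is a finite dimensional simple $\fm$-module on which $h$ acts by an integer.

We write $V(j)$ and $\Delta(j)$ for the finite dimensional simple $\fk$-module and the Verma $\fk$-module of highest weight $j$. The kernel and cokernel of $e:Y_j\to Y_{j+2}$ are denoted by $H^0(e,Y)_j$ and $H^1(e,Y)_j$. Since $\Ext^i_{\fk,T}(\Delta(j),Y)=H^i(e,Y)_j$ and $V(j)=\Delta(j)/\Delta(-j-2)$, formula \eqref{ktypes} gives exact sequences
\begin{equation}\label{les}
H^{i-1}(e,Y)_j\to H^{i-1}(e,Y)_{-j-2}\to\Hom_\fk(V(j),R^i\Gamma Y)\to H^i(e,Y)_j.
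\end{equation}

Call a module {\em centrally finite} if it is killed by an ideal of finite codimension in the centre of $\cU(\fg)$. Objects of $\cH$ and $\cO$ are centrally finite, and the functors $R^i\Gamma$ and $R^i\Gamma_\fn$ preserve this property. Only finitely many simple objects of $\cO$ have a given central character, so Proposition \ref{finite}(ii) shows that $R^i\Gamma_\fn$ maps $\cH$ to $\cO$. The following argument, adapted from \cite{PZ2}, shows that $R^i\Gamma$ maps $\cO$ to $\cH$.

\begin{lemma}\label{length}
A centrally finite $(\fg,K)$-module with finite multiplicities has finite length.
\end{lemma}

\begin{proof}
Let $c$ be the trace of $h$ on $\fn/\C e$. Let $Y$ be a nonzero subquotient whose lowest $K$-type is $V(j)$, and suppose that $j\geq c$. The Euler character of $H^*(\fn,Y)$ equals that of $H^*(e,Y)\ot\Lambda^*(\fn/\C e)^*$. Its coefficient in weight $j-c$ is $\pm[Y:V(j)]\neq0$. By the Casselman-Osborne Theorem \cite{CO}, the eigenvalues of $h$ on $H^*(\fn,Y)$ lie in a finite set determined by the central characters of the original module. Hence $j$ is bounded independently of $Y$. The length is at most the sum of the multiplicities of the $K$-types up to this bound.
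\end{proof}

Call an object of $\cO$ or $\cH$ {\em small} if its Gelfand-Kirillov dimension is at most $3$. Let $\overline\cO$ and $\overline\cH$ be the Serre quotients by the small objects.

\begin{lemma}\label{exact}
Let $L\in\cO$. Then $R^i\Gamma L$ is finite dimensional for $i\neq1$, and
\begin{equation}\label{mult}
[R^1\Gamma L:V(j)]=\dim L_{-j-2}-\dim L_{-j}
\end{equation}
for all large $j$. Moreover, $R^1\Gamma L$ is finite dimensional if $\Dim L\leq1$, and $\Dim R^1\Gamma L=\Dim L$ otherwise. Consequently, $R^1\Gamma$ induces an exact faithful functor $\overline\cO\to\overline\cH$.
\end{lemma}

\begin{proof}
Let $j\geq0$ exceed all weights of $L$. Consider the generalised eigenspace of the Casimir element of $\fk$ in $L$, for its eigenvalue on $V(j)$. It is a direct sum of copies of $\Delta(-j-2)$, and only this eigenspace contributes to $H^*(e,L)_{-j-2}$. Thus $H^1(e,L)_{-j-2}=0$, and \eqref{les} gives the first two claims.

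The module $L$ is finitely generated over the enveloping algebra of the opposite nilradical. Hence $\dim L_{-j}$ is eventually a quasi-polynomial in $j$, and $\sum_{j\leq R}\dim L_{-j}$ grows like $R^{\Dim L}$. If $\Dim L\leq1$, then \eqref{mult} is eventually zero. Otherwise it is a quasi-polynomial of degree $\Dim L-2$, and Lemma \ref{growth} gives $\Dim R^1\Gamma L=\Dim L$.
\end{proof}

Consider an extension of $(\fg,T)$-modules
\begin{equation}\label{link}
0\longrightarrow M\longrightarrow N\longrightarrow L\longrightarrow0,
\end{equation}
with $M\in\cH$ and $L\in\cO$. We call it a {\em link} if $\dim H^i(e,N)_{-j}=O(j)$ as $j\to\infty$, for $i=0,1$.

\begin{lemma}\label{linkiso}
For any link, the connecting map $R^1\Gamma L\to R^2\Gamma M\cong M$ is an isomorphism in $\overline\cH$.
\end{lemma}

\begin{proof}
Its kernel is a quotient of $R^1\Gamma N$, and its cokernel embeds in $R^2\Gamma N$. For large $j$, the space $H^1(e,-)_j$ vanishes on $M$ and $L$, hence on $N$. By \eqref{les}, the multiplicities of $V(j)$ in $R^1\Gamma N$ and $R^2\Gamma N$ are $O(j)$. The kernel and cokernel are therefore small by Lemma \ref{growth}.
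\end{proof}

We will construct links starting from either end. For $M\in\cH$, the submodule $\Gamma_\fn M$ lies in both $\cH$ and $\cO$, so it is finite dimensional. Suppose that $\Gamma_\fn M=0$, and let $I^0$ be the injective hull of $M$ as a $(\fg,T)$-module. Then $\Gamma_\fn I^0=0$, so $R^1\Gamma_\fn M=\Gamma_\fn(I^0/M)$. The preimage $N_M$ of this module in $I^0$ gives an extension
\begin{equation}\label{universal}
0\longrightarrow M\longrightarrow N_M\longrightarrow R^1\Gamma_\fn M\longrightarrow0.
\end{equation}
For any extension \eqref{link}, the inclusion $M\to I^0$ extends uniquely to $N$, with image in $N_M$. Thus \eqref{link} is the pullback of \eqref{universal} along a map $L\to R^1\Gamma_\fn M$. The same uniqueness shows that \eqref{universal} is functorial in $M$.

\begin{proposition}\label{fromM}
The extension \eqref{universal} is a link.
\end{proposition}

\begin{proof}
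Extend $I^0$ to an injective resolution $I$ of $M$, and put $Y=I/\Gamma_\fn I$. Then $H^0(Y)=N_M$. The operator $e$ is surjective on injective graded $\fn$-modules, hence on the terms of $I$, $\Gamma_\fn I$, and $Y$. Writing $Y^e$ for its kernel, we obtain injections $H^i(e,N_M)\to H^i(Y^e)$ for $i=0,1$. With $Q=\cU(\fn)/\cU(\fn)e$, we also have
$$Y^e=I^e/(\Gamma_\fn I)^e=\varinjlim_r\Hom_\fn(Q_{>r},I).$$
Let $R=\gr Q=S(\fa_h)$. Proposition \ref{finite}(i) and Lemma \ref{compare} give
$$\dim H^i(e,N_M)_{-j}\leq\dim\varinjlim_r\Ext^i_{\bar\fn}(R_{>r},F)_{-j},$$
where $F=\gr M$.

Let $\Omega\subseteq E$ be the complement of the zero set of $\fa_h$. The ideals $R_{>r}$ are cofinal with the powers of $\fa_hR$, so $\varinjlim\Ext^q_R(R_{>r},F)=H^q(\Omega,F)$. By the Hochschild-Serre spectral sequence,
\begin{equation}\label{bound}
\dim H^i(e,N_M)_{-j}\leq\sum_{p+q=i}\dim H^p\big(e,H^q(\Omega,F)\big)_{-j}.
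\end{equation}

Let $v\in\C^2$ be a highest weight vector. Evaluation at $v$ identifies $\C[E\times\C^2]^K$ with $S^e$, and $(F\ot\C[\C^2])^K$ with $F^e$. Thus $S^e$ is a finitely generated algebra and $F^e$ is a finitely generated $S^e$-module. Choose generators of $S^e$ which are homogeneous for both degree and weight, and let $\varphi_1,\ldots,\varphi_n$ be those of positive weight. The others act nilpotently on $F$, so $F^e$ is finitely generated over $\C[\varphi_1,\ldots,\varphi_n]$.

Each $\varphi_a$ lies in $\fa_hS$, so the open set $\{\varphi_a\neq0\}$ is contained in $\Omega$. These sets cover $\Omega\cap\cN$. Indeed, if $x\in\cN$ and every $\varphi_a(x)$ is zero, then $(x,v)$ lies in the nullcone of $E\times\C^2$. By the Hilbert-Mumford criterion, some cocharacter contracts both $x$ and $v$. It is conjugate to a positive multiple of $h$ under the stabiliser of $\C v$. Hence $x\in E_{>0}$, and $x\notin\Omega$.

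It follows that $H^*(\Omega,F)$ is the cohomology of the \v Cech complex $\check C$ of $F$ for $\varphi_1,\ldots,\varphi_n$. The operator $e$ acts locally nilpotently on each term $F[\varphi^{-1}]$ of $\check C$. If $\varphi$ has weight $m$, then the function $y=(f\cdot\varphi)/(m\varphi)$ satisfies $e\cdot y=1$, so $e$ is surjective on this term. The right side of \eqref{bound} is therefore $\dim H^i(\check C^e)_{-j}$.

Now $\check C^e$ is the \v Cech complex of $F^e$, and $F^e$ has no negative weights. For $j>0$, we thus have
$$H^i(\check C^e)_{-j}=H^{i+1}_{(\varphi_1,\ldots,\varphi_n)}(F^e)_{-j}.$$
By local duality over a polynomial ring graded by weight, the graded dual of this local cohomology module is finitely generated of Krull dimension at most $i+1$. Its Hilbert function is $O(j^i)$, as required.
\end{proof}

The construction in the other direction is dual to Enright's completion \cite{En}, in the form given by Deodhar \cite{De}. Completions are also used to study $R^1\Gamma$ in \cite{PSZ2}.

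\begin{proposition}\label{fromL}
If $L\in\cO$ has no nonzero finite dimensional quotient, then it occurs in a link \eqref{link} with $\Gamma_\fn M=0$.
\end{proposition}

\begin{proof}
Let $Y$ be a $(\fg,T)$-module on which $e$ acts locally nilpotently. Then $Y=\bigoplus_{j\geq-1}Y^{(j)}$, where $Y^{(j)}$ is the generalised eigenspace of the Casimir element of $\fk$ for its eigenvalue on $\Delta(j)$. The action of $\fg$ changes $j$ by a bounded amount.

Suppose that each $Y^{(j)}$ has finite dimensional weight spaces. The direct sum of their duals is then a $\fg$-submodule of $Y^*$. Let $Y^\vee$ be its twist by an element of $\wT$ sending $h$ to $-h$. This duality is exact and preserves $\cO$ and $\cH$, and $(Y^\vee)^\vee\cong Y$.

The vectors of $L^\vee$ on which $f$ acts nilpotently form a $\fk$-finite $\fg$-submodule. It is finite dimensional, hence zero by hypothesis. Thus $f$ acts injectively, and $L^\vee$ embeds in its Ore localisation $L^\vee[f^{-1}]$. Let $X$ be the $\fg$-submodule of this localisation on which $e$ acts locally nilpotently.

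Each $(L^\vee)^{(j)}$ has finite length over $\fk$, so each $X^{(j)}$ has finite dimensional weight spaces. Both $e$ and $f$ act locally nilpotently on the centrally finite module $X/L^\vee$, which therefore lies in $\cH$ by Lemma \ref{length}.

For large $j$, $(L^\vee)^{(j)}$ is a direct sum of copies of $\Delta(-j-2)$. If $u$ is a highest weight vector of such a copy, then
$$ef^iu=-i(i+j+1)f^{i-1}u$$
for all $i\in\mathbb Z$. Hence $X^{(j)}$ is a direct sum of copies of $\Delta(j)$. On $\Delta(j)^\vee$, the operator $e$ is surjective and its kernel has weight $j$. It follows that $H^*(e,X^\vee)_{-j-2}=0$ for large $j$, so
$$0\longrightarrow(X/L^\vee)^\vee\longrightarrow X^\vee\longrightarrow L\longrightarrow0$$
is a link. It remains a link after we divide the first two terms by the finite dimensional module $\Gamma_\fn\big((X/L^\vee)^\vee\big)$.
\end{proof}

\begin{theorem}\label{thm2}
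The functor $R^1\Gamma:\overline\cO\to\overline\cH$ is an equivalence of categories. A quasi-inverse is given by $JM=R^1\Gamma_\fn(M/\Gamma_\fn M)$.
\end{theorem}

\begin{proof}
Proposition \ref{fromM} and Lemma \ref{linkiso} give isomorphisms $R^1\Gamma JM\cong M$ in $\overline\cH$, natural in $M\in\cH$. Since $R^1\Gamma$ is exact and faithful on $\overline\cO$, the functor $J:\cH\to\overline\cO$ is exact and kills small objects. It thus descends to $\overline\cH$, and $R^1\Gamma\circ J\cong\mathrm{id}$.

Every object of $\overline\cO$ is isomorphic to a module $L$ with no nonzero finite dimensional quotient. The link of Proposition \ref{fromL} is the pullback of \eqref{universal} along some $\eta:L\to JM$. By Lemma \ref{linkiso}, both the second map and the composite in
$$R^1\Gamma L\longrightarrow R^1\Gamma JM\longrightarrow M$$
are isomorphisms in $\overline\cH$. Hence so is $R^1\Gamma\eta$, and $\eta$ is an isomorphism in $\overline\cO$ by Lemma \ref{exact}.

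Thus $J$ is essentially surjective. Together with $R^1\Gamma\circ J\cong\mathrm{id}$, this shows that the faithful functor $R^1\Gamma$ is full and essentially surjective.
\end{proof}

Passing to simple objects gives the classification.

\begin{theorem}\label{main}
Let $\fk$ be any $\fsl_2$-subalgebra of a complex semisimple Lie algebra $\fg$. Let $\mathcal X$ be the set of isomorphism classes of finite dimensional simple $\fm$-modules on which $h$ acts by an integer.
\begin{enumerate}
\item[{\rm (i)}] If $W\in\mathcal X$ and $\Dim L_\fp(W)\geq4$, then $R^1\Gamma L_\fp(W)$ has exactly one composition factor $M(W)$ which is not small. It has the same central character and Gelfand-Kirillov dimension as $L_\fp(W)$.
\item[{\rm (ii)}] Every simple Harish-Chandra module $M$ with $\Dim M\geq4$ is isomorphic to $M(W)$ for exactly one such $W$.
\item[{\rm (iii)}] Suppose that $\fg$ has no ideal of type $A_1$, $A_2$, $A_3$, $C_2$, $C_3$, or $G_2$. Set $M(W)=L_\fp(W)$ when this module is finite dimensional. Then $W\mapsto M(W)$ is a bijection from $\mathcal X$ to the set of isomorphism classes of all simple Harish-Chandra modules for $(\fg,\fk)$. For large $j$, the multiplicity $[M(W):V(j)]$ is the right side of \eqref{mult}, with $L=L_\fp(W)$.
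\end{enumerate}
\end{theorem}

\begin{proof}
All objects of $\cO$ and $\cH$ have finite length, so the simple objects of $\overline\cO$ and $\overline\cH$ correspond to the simple modules which are not small. Parts (i) and (ii) now follow from Theorem \ref{thm2} and Lemma \ref{exact}.

Let $Y$ be an infinite dimensional simple $\fg$-module. The associated variety of its annihilator contains a nonzero nilpotent orbit. By Gabber's inequality \cite[Chapter 9]{KL}, $\Dim Y$ is at least half the dimension of that orbit. The minimal nilpotent orbit of a simple Lie algebra has dimension $2h^\vee-2$, where $h^\vee$ is the dual Coxeter number, and $h^\vee\geq5$ outside the listed types. Under the hypothesis of (iii), small modules are therefore finite dimensional. The finite dimensional simple $\fg$-modules belong to both $\cO$ and $\cH$, and (iii) follows.
\end{proof}

\begin{remark}
For a principal $\fsl_2$-subalgebra, $\fm$ is a Cartan subalgebra of $\fg$. Under the hypothesis of (iii), the simple Harish-Chandra modules are then indexed by the weights $\mu\in\fm^*$ with $\mu(h)\in\mathbb Z$.
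\end{remark}

\begin{remark}
The bound in Theorem \ref{main}(ii) is sharp. Take $\fg=\fsl_3$ and $\fk=\mathfrak{so}_3$. A very general central character does not occur in $\cO$, but it occurs in the principal series of $SL_3(\R)$, whose modules have dimension $3=\dim\fk$. We do not classify the small modules for the algebras excluded in (iii). For other subalgebras $\fk$, Theorem \ref{thm1} is a subquotient theorem and does not give an isomorphism criterion.
\end{remark}

\begin{thebibliography}{PSZ2}

\bibitem[Bj]{Bj} J.-E. Bj\"ork, {\em Rings of Differential Operators}, North-Holland, 1979.

\bibitem[CO]{CO} W. Casselman and M.S. Osborne, The $\fn$-cohomology of representations with an infinitesimal character, Compositio Math. {\bf 31} (1975).

\bibitem[DL]{DL} P. Deligne and G. Lusztig, Duality for representations of a reductive group over a finite field, J. Algebra {\bf 74} (1982).

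\bibitem[De]{De} V. Deodhar, On a construction of representations and a problem of Enright, Invent. Math. {\bf 57} (1980).

\bibitem[En]{En} T. Enright, On the fundamental series of a real semisimple Lie algebra: their irreducibility, resolutions and multiplicity formulae, Ann. of Math. {\bf 110} (1979).

\bibitem[Fe]{Fe} S. Fernando, Lie algebra modules with finite dimensional weight spaces I, Trans. Amer. Math. Soc. {\bf 322} (1990).

\bibitem[GY]{GY} D. Gaitsgory and A. Yom Din, An analog of the Deligne-Lusztig duality for $(\fg,K)$-modules, Adv. Math. {\bf 333} (2018).

\bibitem[Gr]{Gr} A. Grothendieck, On the de Rham cohomology of algebraic varieties, Publ. Math. IH\'ES {\bf 29} (1966).

\bibitem[KN]{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. {\bf 732}, Springer, 1979.

\bibitem[KV]{KV} A. Knapp and D. Vogan, {\em Cohomological Induction and Unitary Representations}, Princeton University Press, 1995.

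\bibitem[KL]{KL} G. Krause and T. Lenagan, {\em Growth of Algebras and Gelfand-Kirillov Dimension}, revised ed., Amer. Math. Soc., 2000.

\bibitem[La]{La} M. Lau, Classification of Harish-Chandra modules for current algebras, Proc. Amer. Math. Soc. {\bf 146} (2018).

\bibitem[Ma]{Ma} O. Mathieu, Classification of irreducible weight modules, Ann. Inst. Fourier {\bf 50} (2000).

\bibitem[PS]{PS} I. Penkov and V. Serganova, Bounded simple $(\fg,\fsl(2))$-modules for $\mathrm{rk}\,\fg=2$, J. Lie Theory {\bf 20} (2010).

\bibitem[PSZ1]{PSZ1} I. Penkov, V. Serganova, and G. Zuckerman, On the existence of $(\fg,\fk)$-modules of finite type, Duke Math. J. {\bf 125} (2004).

\bibitem[PSZ2]{PSZ2} I. Penkov, V. Serganova, and G. Zuckerman, On categories of admissible $(\fg,\fsl(2))$-modules, Transform. Groups {\bf 23} (2018).

\bibitem[PZ1]{PZ1} I. Penkov and G. Zuckerman, Generalized Harish-Chandra modules with generic minimal $\fk$-type, Asian J. Math. {\bf 8} (2004).

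\bibitem[PZ2]{PZ2} I. Penkov and G. Zuckerman, On the structure of the fundamental series of generalized Harish-Chandra modules, Asian J. Math. {\bf 16} (2012).

\bibitem[Vo]{Vo} D. Vogan, {\em Representations of Real Reductive Lie Groups}, Birkh\"auser, 1981.

\end{thebibliography}

\end{document}
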